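\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\p}{\partial}
\newcommand{\Ah}{\widehat A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\MSpin}{\mathsf{MSpin}}
\newcommand{\ko}{\mathsf{ko}}
\newcommand{\PSp}{\mathrm{PSp}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{re}
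\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Sym}{Sym}

\title[Cyclic and circle singularities]{Existence of positive scalar curvature on manifolds with fibered cyclic or circle singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a compact simply connected spin manifold with a free action of $P=\Z/k$ or $S^1$ on its boundary. We ask when $M$ has a metric of positive scalar curvature that is a $P$-invariant product near the boundary. For $P=S^1$ and $\dim M\ge7$ we answer this with no hypothesis on $\p M$: the orbit space $\p M/P$ must admit positive scalar curvature, and one index of an associated closed manifold must vanish. For $P=\Z/k$ and $\dim M\ge6$ we answer it for all orientation-preserving actions on simply connected boundaries, and under a weaker splitting condition. These results extend, and for $\Z/k$ correct, theorems of Botvinnik and Rosenberg. We also classify the simply connected spin$^c$ manifolds of dimension at least five with generalized positive scalar curvature, for any divisibility of the determinant line bundle.
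\end{abstract}
\maketitle

\section{Introduction}

\subsection{Manifolds with fibered singularities}
Let $P$ be $S^1$ or its subgroup $\Z/k$, $k\ge2$. As in Botvinnik and Rosenberg \cite{BR}, a \emph{spin manifold with fibered $P$-singularities} is a compact spin manifold $M$ with a free $P$-action on $\p M$. The orbit space $\beta M=\p M/P$ is the \emph{Bockstein}, and collapsing the orbits produces the space $M_\Sigma$. Let $L\to\beta M$ be the complex line bundle associated to $\p M\to\beta M$. For $P=S^1$, the space $M_\Sigma$ is the closed manifold obtained by gluing the disk bundle $D(L)$ to $M$.

For $\delta\in\{0,1\}$, a \emph{$\delta$-pair} is a manifold $X$ with a complex line bundle $L$ and a spin structure on $TX\oplus L^\delta$. So a $0$-pair is a spin manifold with a line bundle, and a $1$-pair is a spin$^c$ manifold with determinant $L$. Since $L$ is trivialized on $\p M$, a $\delta$-pair structure on $(\beta M,L)$ induces a spin structure on $\p M$; for $P=S^1$ we frame the orbits invariantly. We say that $M$ has \emph{type $\delta$} if we have fixed such a structure inducing the given one. Type $0$ is the even, or spin-preserving, case and type $1$ is the odd case.

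For $P=S^1$, every component of $\p M$ has exactly one type. For $P=\Z/k$, every orientation-preserving action on a connected, simply connected boundary has a type, because $w_2(\beta M)$ then comes from $H^2(\Z/k;\Z/2)$. For odd $k$ the two types coincide and we take $\delta=0$.

\subsection{Riemannian metrics}
All metrics are products near the boundary, and ``psc'' stands for positive scalar curvature. A \emph{{\rm(}cylindrical{\rm)} psc-metric} on a manifold with fibered singularities is required to be $P$-invariant on $\p M$. If one exists, $\beta M$ admits a psc-metric. This is clear for $\Z/k$ and is due to B\'erard-Bergery \cite{BB} for $S^1$.

For $P=S^1$, a \emph{conical} psc-metric \cite[Definition 3.3]{BR} is a psc-metric on $M_\Sigma$ that is cylindrical on $M$ and has the form
\begin{equation}\label{eq:cap}
d\rho^2+f(\rho)^2\theta^2+g
\end{equation}
on $D(L)$. Here $g$ is a psc-metric on $\beta M$, $\theta$ is a connection form, $\rho$ is the distance to $\beta M$, and $f$ equals $\rho$ near $0$ and is constant near $\p M$.

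\medskip\noindent\textbf{Question:} \emph{If $\beta M$ admits a psc-metric, what else is needed for $M$ to admit one?}\medskip

Trivial bundles $\p M\to\beta M$ were studied in \cite{Bo,Ro}. Nontrivial ones are the subject of Theorems A and B of \cite{BR}, and of \cite{BR2} for $P=\Z/2$ and $S^1$. These last two papers assume that $M$ and $\p M$ are simply connected. References to \cite{BR} are to its corrected arXiv version.

\subsection{Main results}
\subsubsection{The case $P=\Z/k$}
Given a psc-metric $g$ on $\beta M$, lift it to $\p M$ and attach an infinite cylinder to $M$. The real Dirac operator then has a \emph{relative index} $\ind(M,g)\in KO_n$, where $n=\dim M$. Let $\re\colon KU_n\to KO_n$ be realification. Its cokernel is $\Z/2$ for $n\equiv0,1\pmod 8$ and is zero otherwise. We write $\alpha$ for the $KO$-valued index of a closed spin manifold.

\begin{thmA}
Let $M$ be a simply connected spin manifold of dimension $n\ge6$ with fibered $\Z/k$-singularities of type $\delta$. Assume that
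\begin{equation}\tag{$*$}
\text{for some component $B_0$ of $\beta M$, the monodromy $\pi_1(B_0)\to\Z/k$ is split surjective.}
\end{equation}
\begin{enumerate}
\item If $\delta=0$, then $M$ admits a psc-metric if and only if $\beta M$ does.
\item If $\delta=1$ and $k$ is even, then $M$ admits a psc-metric if and only if $\beta M$ admits a psc-metric $g$ and $\ind(M,g)\in\re(KU_n)$. The second condition does not depend on $g$.
\item Suppose $\p M$ is connected and simply connected, so that $(*)$ holds. Then $\beta M$ admits a psc-metric, except when $\delta=0$, $k$ is even, $n\equiv2,3\pmod8$ and $\alpha(\beta M)\ne0$.
\end{enumerate}
\end{thmA}

Theorem A of \cite{BR} concerns type $0$ with simply connected boundary, and includes an obstruction in $KO_n(\mathrm{pt};\Z/k)$. Part (1) shows that this is not an obstruction, so that theorem needs correction; see Example \ref{ex:one}. Hypothesis $(*)$ cannot be dropped (Example \ref{ex:two}). We do not give a criterion when $(*)$ fails, and we do not treat orientation-reversing actions, for which see \cite{BR2} when $k=2$.

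\begin{proof}[Outline]
A surgery theorem reduces the problem to bordism. Branched covers show that the relevant bordism classes come from circle actions, and so can be described by polynomials. On these polynomials, changing one weight of the action on a disk bundle from $1$ to $3$ acts by a $2$-locally invertible operator. This produces enough psc classes. The comparison with $\CP^\infty$ is modelled on Rosenberg and Stolz \cite{RS}, and the use of eta invariants of lens space bundles with weights $1$ and $3$ on Botvinnik, Gilkey and Stolz \cite{BGS}.
\end{proof}

\subsubsection{The case $P=S^1$}
If every component of $\p M$ has odd type, then $M_\Sigma$ is spin, and we put $a(M)=\alpha(M_\Sigma)\in KO_n$. Otherwise $M_\Sigma$ is spin$^c$, with determinant $\cL$ dual to the even components of $\beta M$. We then put $a(M)=\alpha^c(M_\Sigma,\cL)\in KU_n$. This is $\langle\Ah(M_\Sigma)e^{c_1(\cL)/2},[M_\Sigma]\rangle$ for even $n$, and zero for odd $n$.

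\begin{thmB}
Let $M$ be a simply connected spin manifold of dimension $n\ge7$ with fibered $S^1$-singularities. The following are equivalent:
\begin{enumerate}
\item $M$ admits a cylindrical psc-metric;
\item $M$ admits a conical psc-metric;
\item $\beta M$ admits a psc-metric and $a(M)=0$.
\end{enumerate}
\end{thmB}

Theorem B of \cite{BR} assumes that the components of $\p M$ are simply connected, and it requires the vanishing of a relative index for some metric on $\beta M$. The role of that index for simply connected $\p M$ is also discussed in \cite[\S3]{BR2}. Here the fundamental groups and Euler classes of the boundary components are arbitrary, and no relative index appears. The equivalence of (1) and (2) disproves the conjecture in \cite[Remark 3.13]{BR}.

\begin{proof}[Outline]
An invariant boundary metric can be deformed to one with short orbits of constant length, and then capped off. This gives (2) and the obstruction. For existence, the point is that a psc-metric on $\beta M$ can be adjusted to fit a given bordism, even if the bordism does not respect $\pi_1(\beta M)$.
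\end{proof}

\subsubsection{Spin$^c$ manifolds}
A spin$^c$ manifold $(M,L)$ admits \emph{generalized positive scalar curvature} (gpsc) \cite{BR3} if there are a metric and a connection on $L$ with $\scal>2|\Omega|$. Here $|\Omega|$ is the operator norm of the curvature acting on spinors.

\begin{thmC}
Let $(M,L)$ be a closed simply connected spin$^c$ manifold of dimension $n\ge5$. Suppose $c_1(L)=d\,x$, with $x$ primitive and $d\ge1$. Then $(M,L)$ admits gpsc if and only if
\[
\langle\Ah(M)e^{tx},[M]\rangle=0\qquad\text{for } t=-\tfrac d2,\ -\tfrac d2+1,\ \dots,\ \tfrac d2
\]
and, when $d$ is even {\rm(}so that $M$ is spin{\rm)}, $\alpha(M)=0$.
\end{thmC}

The case $d=1$ is \cite[Theorem 4.3 and Corollary 5.2]{BR}, and necessity is essentially \cite[Lemma 4.5]{BR}. By \cite[Proposition 4.7]{BR}, the single condition at $t=d/2$ does not suffice in general. The remaining case $L\cong\C$ is Stolz's theorem \cite{St1}.

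\subsection{Plan of the paper}
Sections \ref{sec:Zk} and \ref{sec:S1} prove Theorems A and B. Both use two results that are stated in Section \ref{sec:Zk} and proved afterwards: a bordism theorem (Section \ref{sec:surg}) and a description of the bordism of pairs by projective bundles (Section \ref{sec:CP}). Section \ref{sec:CP} also proves Theorem C.

\section{The case of fibered $\Z/k$-singularities}\label{sec:Zk}

We write $G=\Z/k$, and $\chi$ for the flat line bundle associated to a $G$-covering.

\subsection{Some definitions}
A sum of powers of a line bundle with even total exponent has a natural spin structure, pulled back from $\CP^\infty$. We use these structures without comment. The bordism groups of $\delta$-pairs are
\[
\Omega^0_n=\Omega_n^\spin(\CP^\infty),\qquad \Omega^1_n=\Omega_n^{\spin^c}\cong\widetilde\Omega^\spin_{n+2}(\CP^\infty).
\]
An \emph{$\HP^2$-bundle} is the total space of a bundle with fiber $\HP^2$ and group $\PSp(3)$, with all additional structure pulled back from the base. Shrinking the fibers gives it a psc-metric. We use the following known results.
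\begin{enumerate}
\item[(S1)] The kernel of $\alpha\colon\Omega_n^\spin\to KO_n$ consists of $\HP^2$-bundles \cite{St1,KS}.
\item[(S2)] At the prime $2$ there is a splitting $\MSpin\simeq\ko\vee\mathsf J$ \cite{ABP}. The $\HP^2$-bundle transfer $\MSpin\wedge\Sigma^8B\PSp(3)_+\to\MSpin$ factors through $\mathsf J$, and the resulting map to $\mathsf J$ has a section $\Phi$ \cite[Theorem B and Proposition 8.3]{St2}.
\end{enumerate}

The \emph{Hilbert polynomial} of a closed $\delta$-pair $(X,L)$ is
\[
h_X(t)=\langle\Ah(X)e^{tc_1(L)},[X]\rangle .
\]
It is zero for odd $n=\dim X$. For even $n$, the index theorem places it in the lattice $\Lambda^\delta$ of polynomials $h$ of degree at most $n/2$ with $h(-t)=(-1)^{n/2}h(t)$ and $h(\Z+\delta/2)\subset\Z$.

For even $n$ and $0\le r\le n/2$, let $K$ be the canonical bundle of $\CP^{n/2-r}$, and let $Y_r$ be the bundle of lines in $K\oplus\C^r$. Since $c_1(Y_r)=(r+1)c_1(\cO(1))$, the pair $(Y_r,\cO(1))$ is an $n$-dimensional $\delta$-pair with $\delta\equiv r+1\pmod2$. Let $h_r$ be its Hilbert polynomial.

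\begin{theorem}\label{thm:lattice}
\begin{enumerate}
\item[(a)] We have $h_r(\frac{r+1}2)=1$, and $h_r(t)=0$ for $t=-\frac{r-1}2,-\frac{r-1}2+1,\dots,\frac{r-1}2$. The $h_r$ with $r$ even form a basis of $\Lambda^1$. Those with $r$ odd form a basis of $\{h\in\Lambda^0:h(0)=0\}$.
\item[(b)] A $\delta$-pair with $h=0$, and with $\alpha=0$ if $\delta=0$, is bordant to an $\HP^2$-bundle.
\item[(c)] Every class in $\Omega_n^\delta$ has the form $X+\sum m_rY_r+E$, where $E$ is an $\HP^2$-bundle and $X$ is a spin manifold with the trivial line bundle. The term $X$ is absent if $\delta=1$, and the sum is absent if $n$ is odd.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:CP}.

Let $(N,\cL)$ be a closed $(1-\delta)$-pair, and let $B$ be the zero set of a transverse section of $\cL$. Let $N^\circ$ be the complement of an open tubular neighborhood of $B$. It is spin, since $\cL$ is trivialized there. Along $B$ we have $TN=TB\oplus\cL$, so $(B,\cL)$ is a $\delta$-pair. Thus $N^\circ$ has fibered $S^1$-singularities of type $\delta$, and $(N^\circ)_\Sigma=N$. Every $M$ with fibered $S^1$-singularities of type $\delta$ arises this way from $N=M_\Sigma$ (compare \cite[\S3]{BR2}).

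For $r\ge1$, the section of $\cO(1)$ given by the last coordinate identifies $U_r:=Y_r^\circ$ with the disk bundle of $K\oplus\C^{r-1}$. For $n\ge4$, it has a psc-metric invariant under rotation of each summand. To get one, give the fibers small torpedo metrics, and for $r=1$ use also the psc-metric of the base.

\subsection{Bordism theory}
A \emph{bordism} between manifolds $M,M'$ with fibered $P$-singularities of type $\delta$ is a bordism $V$ from $\beta M$ to $\beta M'$, carrying a $P$-bundle $\widetilde V\to V$ and a $\delta$-pair structure that extend the given ones, such that $M\cup\widetilde V\cup-M'$ is a spin boundary. By transversality, bordant pairs $N,N'$ give bordant $N^\circ,N'^\circ$.

\begin{theorem}[Bordism theorem]\label{thm:bordism}
Let $M$ be simply connected with $\p M\neq\emptyset$. Suppose either that $P=\Z/k$, $n\ge6$ and $(*)$ holds, or that $P=S^1$, $n\ge7$ and $M$ has type $0$. If $\beta M$ admits a psc-metric and $M$ is bordant to some $M'$ with a psc-metric, then $M$ admits a psc-metric.
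\end{theorem}

The proof is in Section \ref{sec:surg}. For $P=G$, denote the bordism group by $\Omega_n^{G,\delta}$. A class is \emph{psc} if some representative has a psc-metric; these classes form a subgroup. Let $\Omega^\delta_*(BG)$ be the bordism of $\delta$-pairs $(B,\chi)$ coming from $G$-coverings. As in \cite[Proposition 2.2]{BR}, there is an exact sequence
\begin{equation}\label{eq:les}
\Omega^\delta_n(BG)\xrightarrow{\rm tr}\Omega_n^\spin\to\Omega_n^{G,\delta}\xrightarrow{\beta}\Omega^\delta_{n-1}(BG)\xrightarrow{\rm tr}\Omega^\spin_{n-1},
\end{equation}
where $\rm tr$ passes to the covering space.

Let $\delta'\equiv\delta+k+1\pmod2$, and let $(N,\cL)$ be a closed $\delta'$-pair. Restrict the circle action on $\p N^\circ$ to $G$. The quotient is the boundary of $W=-D(\cL^k|_B)$, and $(W,\cL)$ is a $\delta$-pair. The boundary structure makes $N^\circ$ into a manifold with fibered $G$-singularities of type $\delta$. This defines a homomorphism
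\[
\res\colon\Omega_n^{\delta'}\to\Omega_n^{G,\delta}.
\]
It takes $Y_r$ to $U_r$ for $r\ge1$, and takes $\HP^2$-bundles to $\HP^2$-bundles. For a polynomial $Q$, put
\[
(SQ)(s)=\sum_{j=0}^{k-1}Q\bigl(s+j-\tfrac{k-1}2\bigr).
\]

\begin{lemma}\label{lem:branch}
Suppose $(\beta M,\chi)$ bounds a $\delta$-pair $(W,L)$. Choose metrics that match along the boundary and a connection on $L$ that is the flat one near the boundary, with Chern form $c$. Put
\[
Q(t)=\frac1k\int_M\Ah-\int_W\Ah\,e^{tc}.
\]
Then $[M]=\res(N)$ for a $\delta'$-pair $N$ with $h_N=SQ$. Every $N$ arises this way, with $M=N^\circ$.
\end{lemma}

\begin{proof}
Extend the trivialization of $\chi^k$ to a transverse section $\sigma$ of $L^k$. Then $\widetilde W=\{v\in L:v^k=\sigma\}$ is a smooth $k$-fold branched cover $\pi\colon\widetilde W\to W$ with boundary $\p M$, and
\[
T\widetilde W\oplus\pi^*L^k\cong\pi^*(TW\oplus L).
\]
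So $(\widetilde W,\pi^*L)$ is a $\delta'$-pair. The tautological section $v$ is transverse to zero and trivializes $\pi^*L$ along the boundary. Hence $N=M\cup-\widetilde W$ is a $\delta'$-pair. The complement in $W$ of a tubular neighborhood of $\sigma^{-1}(0)$ is a bordism between $M$ and $N^\circ$.

Up to an exact form supported in the interior, the displayed isomorphism gives
\[
\Ah(\widetilde W)=\pi^*\Bigl(\Ah(W)\,\frac{\sinh(kc/2)}{k\sinh(c/2)}\Bigr).
\]
Since $\pi$ has degree $k$, we get $h_N=SQ$. For the last assertion, take $W=-D(\cL^k|_B)$ with its tautological section.
\end{proof}

When we localize at a prime, it is understood that identities hold between actual manifolds after clearing denominators.

\begin{lemma}\label{lem:reduce}
Localize at $2$. If $\delta=1$ or $\alpha(\beta M)=0$, then $[M]=[M']+[E]$, where $E$ is an $\HP^2$-bundle and $(\beta M',\chi)$ is zero in $\Omega^\delta_{n-1}$.
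\end{lemma}

\begin{proof}
The groups $\Omega^\delta_*(BG)$ and $\Omega^\delta_*$ are the spin bordism groups of Thom spectra over $BG$ and $\CP^\infty$. Both $\rm tr$ and the map $\Omega_*^\delta(BG)\to\Omega_*^\delta$ come from maps of spectra, so they commute with the splitting and the section in (S2).

Write $[\beta M]=b_0+b_1$ according to $\ko\vee\mathsf J$. Since ${\rm tr}[\beta M]=[\p M]=0$, we have ${\rm tr}\,\Phi(b_1)=0$. So $\Phi(b_1)$ is the Bockstein of a manifold with fibered singularities that carries a $\PSp(3)$-bundle. The associated $\HP^2$-bundle $E$ has $[\beta E]=b_1$.

Put $M'=M\sqcup-E$. The image of $[\beta M']=b_0$ in $\Omega^\delta_{n-1}$ lies in the $\ko$-summand. Its Hilbert polynomial is the constant $\Ah(\p M')/k=0$, and its $\alpha$-invariant is zero if $\delta=0$. By Theorem \ref{thm:lattice}(b) it also lies in the $\mathsf J$-summand, so it vanishes.
\end{proof}

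\subsection{Eta invariants}
In this subsection $k\ge2$ is a power of $2$, $n\ge4$ is even, and $\delta'=1-\delta$. For $t\in\Z+\delta/2$, let $\xi(\beta M,t)=\frac12(\eta+\dim\ker)$ be the reduced eta invariant of the Dirac operator on $\beta M$ twisted by $\chi^t$. For $\delta=1$ this means the spin$^c$ Dirac operator twisted by $\chi^{t-1/2}$. Define a real-valued $k$-periodic function, depending on the metric, by
\[
q_M(t)=\frac1k\int_M\Ah-\xi(\beta M,t).
\]

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[(a)] Modulo $\Z$, $q$ is a homomorphism on $\Omega_n^{G,\delta}$. In the situation of Lemma \ref{lem:branch}, $q_M\equiv Q$ modulo $\Z$.
\item[(b)] For an $\HP^2$-bundle $E$ with sufficiently small fibers, $q_E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a bordism $V$ from $M$ to $M'$, the Atiyah--Patodi--Singer theorem \cite{APS} gives
\[
\xi(\beta M',t)-\xi(\beta M,t)\equiv\int_V\Ah=\frac1k\int_{\widetilde V}\Ah=\frac1k\Bigl(\int_{M'}\Ah-\int_M\Ah\Bigr).
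\]
The second assertion is the same theorem applied to $(W,L)$.

(b) The Bockstein of the base of $E$ has odd dimension, so its bordism class over $BG\times B\PSp(3)$ has finite order $m$. Thus $m\cdot\beta E$ bounds an $\HP^2$-bundle $V$ over which the covering extends. With small fibers, $V$ and $mE\cup-\widetilde V$ are psc. The vanishing of their indices gives $m\,\xi(\beta E,t)=\int_V\Ah$ and $m\int_E\Ah=k\int_V\Ah$.
\end{proof}

Let $r\ge1$ and $r\equiv\delta\pmod 2$. The group $G$ acts on all of $U_r$ by scalars; we label its elements by the scalar $w$. For $r\ge2$, let $U_r'$ be the same Riemannian manifold, with $w$ acting by $w^3$ on the last coordinate and by $w$ on the others. This action is still free on the boundary. It is the product of the old action with a commuting circle action of weight $2$, which lifts to the spin structure. The product of the lifts gives $U_r'$ type $\delta$.

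For $U=U_r$ or $U'_r$, the equivariant index vanishes because $U$ is psc. By Donnelly's theorem \cite{Do}, the equivariant eta invariant of $\p U$ at $w\ne1$ is therefore the fixed point contribution $F_U(w)$. At $w=1$ it is $\int_U\Ah$. Decomposing into characters gives
\begin{equation}\label{eq:fourier}
q_U(t)=-\frac1k\sum_{1\ne w\in G}w^tF_U(w),
\end{equation}
up to the convention $t\leftrightarrow-t$, which plays no role. If $x_1,\dots,x_r$ are the Chern roots of $K\oplus\C^{r-1}$, then
\begin{equation}\label{eq:F}
F_{U_r}(w)=\epsilon(w)\Bigl\langle\Ah\prod_i\bigl(w^{\frac12}e^{\frac{x_i}2}-w^{-\frac12}e^{-\frac{x_i}2}\bigr)^{-1},[\CP^{n/2-r}]\Bigr\rangle,
\qquad F_{U_r'}(w)=\frac{F_{U_r}(w)}{w+1+w^{-1}}.
\end{equation}
Here $\pm\epsilon$ is the character of order at most $2$ that compares the lift defined by $\res$ with the lift of the circle action. It is determined on a single orbit, so it does not depend on $r$. The choice of $w^{1/2}$ cancels in \eqref{eq:fourier}.

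Let $u$ be the operator
\[
(uQ)(t)=Q(t+1)+Q(t)+Q(t-1).
\]
On polynomials of bounded degree it is $3$ plus a nilpotent operator, and it commutes with $S$. So it is invertible on $\Lambda^\delta\otimes\Z_{(2)}$, and $u^{-1}Q$ is a finite $\Z_{(2)}$-combination of translates of $Q$. It is also invertible on $k$-periodic functions with values in $\mathbb R/\Z_{(2)}$, since $w+1+w^{-1}$ is a unit in the local ring $\Z_{(2)}[G]$.

\begin{proposition}\label{prop:key}
Localize at $2$, and let $r\ge2$, $r\equiv\delta\pmod2$. Then $[U_r']=\res(N)+[E]$, where $E$ is an $\HP^2$-bundle and
\[
h_N=u^{-1}h_r+km,\qquad m\in\Z_{(2)} .
\]
The constant $m$ is zero unless $\delta=0$ and $4\mid n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:branch} and \ref{lem:q}, there is a polynomial $Q_r$ with $SQ_r=h_r$ and $q_{U_r}\equiv Q_r$ modulo $\Z$. By \eqref{eq:fourier} and \eqref{eq:F}, $uq_{U_r'}=q_{U_r}$. Both $q_{U'_r}$ and $u^{-1}Q_r$ are $k$-periodic modulo $\Z_{(2)}$, so they agree modulo $\Z_{(2)}$.

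Since $\beta U_r'$ is psc, Lemma \ref{lem:reduce} gives $[U_r']=[M]+[E]$ with $(\beta M,\chi)=\p(W,L)$. Let $Q$ be the polynomial of Lemma \ref{lem:branch}. By Lemma \ref{lem:q}, $Q\equiv q_{U'_r}$. Hence $Q-u^{-1}Q_r\in\Lambda^\delta\otimes\Z_{(2)}$, the degree and parity conditions being automatic. By Theorem \ref{thm:lattice}(a), this difference equals $h_X+m$ for some $X\in\Omega^\delta_n\otimes\Z_{(2)}$ and a constant $m$ as stated. Replacing $W$ by $W\sqcup X$ changes $Q$ to $u^{-1}Q_r+m$. Now apply Lemma \ref{lem:branch}.
\end{proof}

\subsection{Existence of a psc-metric}
\begin{theorem}\label{thm:exist}
Let $n\ge6$.
\begin{enumerate}
\item[(a)] Every class $[M]\in\Omega_n^{G,0}$ with $\alpha(\beta M)=0$ is psc.
\item[(b)] For even $k$, every class in $\Omega_n^{G,1}$ is the sum of a psc class and the class of a closed spin manifold. The class of a closed $X$ is psc if $\alpha(X)\in\re(KU_n)$.
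\end{enumerate}
\end{theorem}

\begin{proof}
We may work at one prime $p$ at a time. Let $G_p\subset G$ be the Sylow $p$-subgroup. Induction sends a manifold $M$ with fibered $G_p$-singularities to $[G:G_p]$ copies of $M$, with boundary $G\times_{G_p}\p M$. It preserves the Bockstein and psc-metrics, and multiplies closed manifolds by $[G:G_p]$. By \eqref{eq:les} and the five lemma, it is a $p$-local isomorphism. So we may assume that $k$ is a power of $p$. For $k=1$ the bordism group is zero.

\smallskip\noindent\textbf{Odd primes.} We may take $\delta=0$, and we show that every class is psc. The characteristic numbers of $(\beta M,\chi)$ in rational cohomology vanish, because $\chi$ is flat and $\p M$ bounds. These numbers detect $\Omega^0_{n-1}[\frac12]$. So Lemma \ref{lem:branch} gives $[M]=\res(N)$ with $N\in\Omega^0_n$. The $U_r$ are psc, so by Theorem \ref{thm:lattice}(c) only closed spin manifolds remain. By (S1), it suffices to treat the powers of a K3 surface.

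After inverting $2$, \eqref{eq:les} identifies $\Omega_*^{G,0}$ with its oriented analogue, in which $[\mathrm{K3}]=-16[\CP^2]$. Since $k$ is odd, the action $[z_0:z_1:z_2]\mapsto[z_0:wz_1:w^2z_2]$ is free away from three fixed points. The quotient of the complement of three small disks is a bordism from $\CP^2$ to the union of those disks. Each disk is spin, of type $0$, and psc. So $[\mathrm{K3}]$ is psc, and so is its product with any closed spin manifold.

\smallskip\noindent\textbf{The prime $2$, type $0$.} By Lemmas \ref{lem:reduce} and \ref{lem:branch}, it suffices to show that $\res(N)$ is psc for every $N\in\Omega^1_n$. For odd $n$ this follows from Theorem \ref{thm:lattice}(b). For even $n$, the same result shows that $\res(N)$ modulo psc classes depends only on $h_N\in\Lambda:=\Lambda^1\otimes\Z_{(2)}$. Let $\Lambda^+\subset\Lambda$ be the submodule of those $h_N$ for which $\res(N)$ is psc.

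The submodule $\Lambda_0=\{h:h(\frac12)=0\}$ is spanned by $h_2,h_4,\dots$, so $\Lambda_0\subset\Lambda^+$. Proposition \ref{prop:key} gives $u^{-1}\Lambda_0\subset\Lambda^++2\Lambda$. Now
\[
(uh_2)(\tfrac12)=h_2(\tfrac32)+h_2(\tfrac12)+h_2(-\tfrac12)=1,
\]
so $\Lambda_0+u\Lambda_0=\Lambda$. Applying $u^{-1}$ gives $\Lambda=\Lambda^++2\Lambda$. By Nakayama's lemma, $\Lambda^+=\Lambda$.

\smallskip\noindent\textbf{The prime $2$, type $1$.} The first assertion follows from Lemmas \ref{lem:reduce} and \ref{lem:branch} and Theorem \ref{thm:lattice}(c). For the second, by (S1) it suffices to find one closed $X$ whose class is psc and for which $\alpha(X)$ generates $\re(KU_n)$. This group is zero unless $4\mid n$ or $n\equiv2\pmod8$, so assume we are in one of these cases.

By Theorem \ref{thm:lattice}(a), choose $R\in\Lambda^0$ with
\[
\bigl(R(0),R(1),R(2)\bigr)=\begin{cases}(-2,1,1)&\text{if }4\mid n,\\(0,1,-1)&\text{if }n\equiv2\pmod8.\end{cases}
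\]
Then $uR$ vanishes at $0$ and $1$. So, with $r$ odd, we can write
\[
uR=\sum_{r\ge3}a_rh_r,\qquad R=R(0)+\sum_{r\ge1}b_rh_r .
\]
By Proposition \ref{prop:key}, $\sum a_r[U_r']$ equals $\res(N)$ modulo $\HP^2$-bundles, where $h_N=R$. By Theorem \ref{thm:lattice}(c), there are an $\HP^2$-bundle $E$ and a closed $X$ with $\Ah(X)=R(0)$ such that
\[
A:=\sum a_rU_r'-\sum b_rU_r-E
\]
is bordant to $X$. Thus $[X]$ is psc. If $4\mid n$, then $\Ah(X)=-2$, and $\alpha(X)$ generates $\re(KU_n)$.

Suppose $n\equiv2\pmod8$. We must show that $\alpha(X)\ne0$. After multiplying by an odd integer, $\beta A=\p V$ and $X$ is spin bordant to $A\cup-\widetilde V$. Since $A$ is psc, $\alpha(X)$ is the parity of $\dim_\C\ker D^+$ on $\widetilde V$ with a cylinder attached (cf.\ \cite[\S II.7]{LM}). Let $\mu(t)$ be the multiplicity in this kernel of the character $w^t$ of the double cover of $G$, where $t\in\frac12+\Z$ is taken modulo $k$. In these dimensions $\ker D^-$ is the conjugate of $\ker D^+$. So the index on $V$ twisted by $\chi^t$ is $\mu(t)-\mu(-t)$. By \cite{APS} this index is $q_A(t)$, since $\Ah$ has no term of degree $n$. Hence
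\begin{equation}\label{eq:half}
\alpha(X)\equiv\sum_{0<t<k/2}q_A(t)\pmod2 .
\end{equation}

To evaluate this, expand \eqref{eq:F} in powers of $w^{-1}$. The coefficients are the Euler characteristics of $\Sym^i(K\oplus\C^{r-1})^*$ on the base. Their partial sums are the Euler characteristics of $\cO(i)$ on $Y_r$, which are the numbers $h_r(i+\frac{r+1}2)$. So, apart from the factor $\epsilon$, $F_{U_r}$ is the rational function
\[
(w^{1/2}-w^{-1/2})\sum_{s\ge1}h_r(s)w^{-s}.
\]
Since $R(0)=0$ and $R(1)=1$, we have
\[
(w+1+w^{-1})\sum_{s\ge1}R(s)w^{-s}=1+\sum_{s\ge1}(uR)(s)w^{-s}.
\]
Therefore
\[
\sum a_rF_{U'_r}(w)-\sum b_rF_{U_r}(w)=-\epsilon(w)\,\frac{w^{1/2}-w^{-1/2}}{w+1+w^{-1}},
\]
and the right side vanishes at $w=1$. Write $\epsilon(w)w^{1/2}/(w+1+w^{-1})=\sum_t\nu(t)w^t$ with $\nu(t)\in\Z_{(2)}$. By \eqref{eq:fourier} and Lemma \ref{lem:q}(b), $q_A(t)$ is a fixed odd multiple of $\nu(t)-\nu(-t)$. The sum in \eqref{eq:half} is thus congruent to $\sum_t\nu(t)=\pm\frac13$, which is odd.
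\end{proof}

\subsection{Obstruction to the existence of a psc-metric}
The relative index is additive under gluing along psc hypersurfaces. It vanishes on psc manifolds and equals $\alpha$ on closed ones.

\begin{lemma}\label{lem:obstr}
Let $k$ be even. If $M,M'$ of type $1$ are bordant, and $g,g'$ are psc-metrics on their Bocksteins, then $\ind(M,g)-\ind(M',g')\in\re(KU_n)$.
\end{lemma}

\begin{proof}
Up to sign, the difference is the relative index of $\widetilde V$, where $V$ is the bordism. The element $-1\in G$ acts on the trivialization of $\chi$ by rotation through $\pi$. So it lifts to the spin structure of $\widetilde V$ with order $4$. The lift is a complex structure commuting with the Clifford-linear Dirac operator. Hence the index lies in $\re(KU_n)$.
\end{proof}

\subsection{Proof of Theorem A}
The conditions in (1) and (2) are clearly necessary, and Lemma \ref{lem:obstr} gives independence of $g$. If $\delta=0$ and $\beta M$ is psc, then $\alpha(\beta M)=0$. So $M$ is psc by Theorems \ref{thm:exist}(a) and \ref{thm:bordism}.

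If $\delta=1$, write $[M]$ as a psc class plus a closed class $[X]$. By Lemma \ref{lem:obstr}, $\alpha(X)\equiv\ind(M,g)$ modulo $\re(KU_n)$. Theorems \ref{thm:exist}(b) and \ref{thm:bordism} now give (2).

For (3), suppose $\delta=1$ or $\alpha(\beta M)=0$. By Theorem \ref{thm:exist}, the class of $\beta M$ in $\Omega^\delta_{n-1}(BG)$ has a psc representative. So $\beta M$ is psc by Theorem \ref{thm:GL}(b) below. Finally, $\alpha(\beta M)$ vanishes outside the stated exception. Indeed $\Ah(\beta M)=\Ah(\p M)/k=0$, and for odd $k$ the mod $2$ invariants of $\beta M$ and $\p M$ agree. \qed

\begin{example}\label{ex:one}
Let $n\ge8$ be divisible by $4$, and let $X$ be a simply connected spin manifold with $\alpha(X)$ a generator of $KO_n$. Let $G$ act by scalars on the boundary of $M=D^n\#X$, where $D^n\subset\C^{n/2}$. By Theorem A, $M$ admits a psc-metric. But $D^n$ is psc, and the index of \cite[Theorem A]{BR} takes $[X]$ to a generator of $KO_n\otimes\Z/k$. So that theorem would forbid a psc-metric on $M$.

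The mod $k$ index in \cite[Theorem 2.9]{BR} is adapted from the case of trivial coverings \cite{Ro}. There, changing $g$ changes $\ind(M,g)$ by a multiple of $k$. This divisibility fails for general coverings. For $k=2$ there is a direct check: a Nikulin involution shows that K3 is bordant to eight $4$-disks.
\end{example}

\begin{example}\label{ex:two}
Let $8\mid n$. Give $S^1\times D^{n-1}$ the non-bounding spin structure, let $G$ rotate $S^1$, and do spin surgery on the core circle. The result $M_0$ is simply connected, of type $0$, and psc; call the metric on its Bockstein $g_0$. Let $M=M_0\#X$, with $X$ simply connected and $\Ah(X)=1$.

For any psc-metric $g$ on $\beta M=S^1\times S^{n-2}$, the integer $\ind(M,g)-1$ is the sum of the $k$ indices, twisted by the powers of $\chi$, of a cylinder from $g_0$ to $g$. These indices are equal, since $\chi$ deforms through flat bundles to the trivial one. So $\ind(M,g)\equiv1\pmod k$. Thus $\beta M$ is psc and $M$ is not.
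\end{example}

\section{The case $P=S^1$}\label{sec:S1}

\subsection{The setting}
An invariant metric on a circle bundle over $B^m$ has the form $g+f^2\theta^2$, with $f$ a positive function on $B$. By O'Neill's formulas its scalar curvature is
\begin{equation}\label{eq:scal}
\scal_g-2\frac{\Delta f}f-\frac12f^2|d\theta|_g^2,\qquad\Delta=\operatorname{div}\operatorname{grad}.
\end{equation}
The next lemma is a one-parameter form of B\'erard-Bergery's conformal change \cite{BB}; see also \cite{Wi}.

\begin{lemma}\label{lem:normal}
Suppose $M$ has a cylindrical psc-metric and $m=\dim\beta M\ge2$. Then $\beta M$ has a psc-metric $g_1$ with the following property. For any connection $\theta$ and all small locally constant $\varepsilon>0$, $M$ has a psc-metric with boundary value $g_1+\varepsilon^2\theta^2$.
\end{lemma}

\begin{proof}
Let the boundary metric be $g+e^{2v}\theta_0^2$, and put $\Psi(g,v)=\scal_g-2\Delta v-2|dv|^2$. By \eqref{eq:scal}, $\Psi(g,v)>0$, and shrinking the orbits preserves psc. For $0\le\tau\le1$, let $g_\tau=e^{2\tau v/(m-1)}g$. The conformal change formulas give
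\[
e^{2\tau v/(m-1)}\,\Psi\bigl(g_\tau,(1-\tau)v\bigr)=\scal_g-2\Delta v-\Bigl(\frac{m-2}{m-1}(2\tau-\tau^2)+2(1-\tau)^2\Bigr)|dv|^2 .
\]
The coefficient in parentheses is at most $2$, so the right side is positive. Hence $g_1$ is psc, and $g_\tau+\varepsilon^2e^{2(1-\tau)v}\theta_0^2$ is a path of psc-metrics for small $\varepsilon$. For small $\varepsilon$ we can then move $\theta_0$ linearly to $\theta$. Isotopic psc-metrics are concordant \cite{GL,Ga}, so we finish by attaching a collar to $M$.
\end{proof}

\subsection{Geometry of the tubular neighborhood}
By \eqref{eq:scal}, a metric of the form \eqref{eq:cap} has
\begin{equation}\label{eq:scalcap}
\scal=\scal_g-2f''/f-\tfrac12f^2|d\theta|_g^2 .
\end{equation}
It is psc when $g$ is psc and $f$ is concave and small.

The obstruction $\alpha^c(M_\Sigma,\cL)$ is due to \cite[Theorem 3.12]{BR}. When the disks shrink, the curvature of $\cL$ grows at the same rate as the scalar curvature. We therefore give the required estimate in full.

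\begin{proposition}\label{prop:cap}
Let $(B,g)$ be a closed psc manifold, and $L\to B$ a line bundle with connection form $\theta$. There are a metric \eqref{eq:cap} on $D(L)$ and a connection on the pullback of $L$ such that $\scal>2|\Omega|$. Near the boundary, $f$ is an arbitrarily small constant and the tautological unit section is parallel. {\rm(}We do not require $f(\rho)=\rho$ near $0$.{\rm)}
\end{proposition}

\begin{proof}
Let $\kappa=\min\scal_g$, and let $C$ bound the operator norm of $d\theta$. Choose $0<\lambda<1$ with $4C\lambda<\kappa/2$. Choose a smooth concave function $f_0$ on $[0,\infty)$ that equals $\sin\rho$ on $[0,\arccos\lambda]$ and is constant for $\rho\ge2$. On $[0,2\varepsilon+\ell]$ put
\[
f(\rho)=\varepsilon f_0(\rho/\varepsilon),\qquad\varphi=(1-\lambda)f'+\lambda\psi .
\]
Here $0\le\psi\le1$, $\psi=1$ on $[0,2\varepsilon]$, $\psi=0$ near the right endpoint, and $|\psi'|\le2/\ell$.

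Use the connection with form $i\varphi\theta$ relative to the tautological unit section. It is smooth along $B$, because $\varphi$ is even near $0$ and $\varphi(0)=1$. Its curvature satisfies $|\Omega|\le|\varphi'|/f+C\varphi$. By \eqref{eq:scalcap},
\[
\scal-2|\Omega|\ \ge\ \kappa-O(\varepsilon^2)+2\lambda\frac{|f''|}f-2C\varphi-2\lambda\frac{|\psi'|}f .
\]
Where $f'>\lambda$, we have $|f''|/f=\varepsilon^{-2}$ and $\varphi\le1$. Elsewhere $\varphi\le2\lambda$, so $2C\varphi<\kappa/2$. The right side is therefore positive if we choose first $\varepsilon$ small and then $\ell$ large.
\end{proof}

\subsection{Proof of Theorem B}
Restriction to $M$ gives (2)$\Rightarrow$(1). Assume (1). By Lemma \ref{lem:normal} and \eqref{eq:scalcap}, we can cap off $M$ with a metric \eqref{eq:cap} in which $f$ is small and concave. This gives (2), and shows that $\beta M$ and $M_\Sigma$ are psc. If all components are odd, it follows that $a(M)=0$. Otherwise, cap off the even components with Proposition \ref{prop:cap} instead, and give $\cL$ the trivial connection elsewhere. Then $(M_\Sigma,\cL)$ has gpsc, and $a(M)=0$ by the Lichnerowicz formula. So (1) implies (3).

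Assume (3). Let $D$ be the disk bundle over the odd components of $\beta M$. By \eqref{eq:scalcap}, it has a psc-metric that is invariant on the boundary. The manifold $M_1=M\cup D$ is spin and simply connected. We claim that it has a cylindrical psc-metric.

If $M_1$ is closed, this is Stolz's theorem \cite{St1}. Otherwise $M_1=(M_\Sigma)^\circ$ has type $0$, and $h_{M_\Sigma}(\frac12)=a(M)=0$. By Theorem \ref{thm:lattice}, $M_\Sigma$ is spin$^c$ bordant to $\sum_{r\ge2}m_rY_r+E$, with $E$ an $\HP^2$-bundle. So $M_1$ is bordant to $\sum_{r\ge2} m_rU_r+E^\circ$. This is psc, since $E^\circ$ can be taken to be an $\HP^2$-bundle. The claim follows from Theorem \ref{thm:bordism}.

Finally, $M_1\sqcup-D$ has the same boundary as $M$, is spin bordant to $M$ relative to the boundary, and has a cylindrical psc-metric. Theorem \ref{thm:GL}(b) gives (1). \qed

\begin{corollary}
In Theorem B, suppose that $\beta M$ is connected and simply connected. In the even case, $M$ admits a psc-metric if and only if $\alpha^c(M_\Sigma,\cL)=0$. In the odd case, it does so if and only if $\alpha(M_\Sigma)=0$ and, when $\beta M$ is spin, $\alpha(\beta M)=0$.
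\end{corollary}

\begin{proof}
In the even case, the proof above shows that $a(M)=0$ makes $\beta M$ spin bordant to a psc manifold. In both cases the existence of a psc-metric on $\beta M$ is then decided by \cite{GL,St1}.
\end{proof}

\section{A surgery theorem}\label{sec:surg}

Let $\pi\subset S^1$ be a finite group, possibly trivial. A \emph{$(\pi,\delta)$-manifold} is a manifold with a $\pi$-covering and a $\delta$-pair structure for the associated flat line bundle. The classifying space of these structures has fundamental group $\pi$ and trivial $\pi_2$. So in dimensions at least $6$, a $(\pi,\delta)$-manifold with surjective monodromy can be changed by interior surgeries to be connected, with $\pi_1=\pi$ and $\pi_2=0$. We use the standard consequences of the Gromov--Lawson surgery theorem \cite{GL,Ga,EF}.

\begin{theorem}\label{thm:GL}
\begin{enumerate}
\item[(a)] Let $W$ have dimension at least $6$ and boundary $\p_0W\sqcup\p_1W$, with $(W,\p_1W)$ $2$-connected. Then every psc-metric on $\p_0W$ extends to a psc-metric on $W$.
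\item[(b)] Let $X$ be a connected $(\pi,\delta)$-manifold of dimension at least $5$ whose monodromy $\pi_1X\to\pi$ is an isomorphism. Suppose $X$ is $(\pi,\delta)$-bordant, relative to its boundary, to a manifold with a psc-metric. Then $X$ has a psc-metric with the same boundary value.
\end{enumerate}
\end{theorem}

The next result adapts Stolz's construction of an action of his $R$-groups on concordance classes \cite{St3}. A simply connected version appears in \cite[\S3]{RW}. Frenck \cite{Fr} uses a different splitting condition for the doubling conjecture.

\begin{theorem}\label{thm:absorb}
Let $V$ be a connected $(\pi,\delta)$-manifold of dimension at least $6$ whose monodromy is an isomorphism. Let $B_0$ be a component of $\p V$ for which $\pi_1(B_0)\to\pi$ is split surjective. For every psc-metric $g$ on $\p V$, there is a psc-metric on $V$ that restricts to $g$ on $\p V\smallsetminus B_0$.
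\end{theorem}

\begin{proof}
Since $\dim B_0\ge5$, a section $\pi\to\pi_1(B_0)$ is induced by an embedded finite $2$-complex with fundamental group $\pi$. Let $A$ be a regular neighborhood of this complex in the interior of $B_0\times[0,1]$. Put $F=\p A$ and $C=(B_0\times[0,1])\smallsetminus\operatorname{int}A$. The complex has codimension at least $4$. So $\pi_1F\cong\pi$, and $(C,B_0\times\{1\})$ is $2$-connected.

By interior surgeries, change $V\sqcup A$ to a connected $(\pi,\delta)$-manifold $V_1$ with $\pi_1=\pi$ and $\pi_2=0$. Then $\p V_1=\p V\sqcup F$, and $(V_1,F)$ is $2$-connected. By Theorem \ref{thm:GL}(a), $g$ extends to a psc-metric on $V_1$; let $g_F$ be its value on $F$. For the same reason, the metric $g|_{B_0}\sqcup g_F$ on $(B_0\times\{0\})\sqcup F$ extends to a psc-metric on $C$.

Gluing along $B_0\sqcup F$ gives a psc-metric on $V_1\cup C$. Relative to its boundary, this manifold is bordant to
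\[
(V\sqcup A)\cup C=V\cup(B_0\times[0,1])\cong V .
\]
Now apply Theorem \ref{thm:GL}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bordism}]
Let $V$ be a bordism from $M$ to $M'$. By surgeries on $0$- and $1$-spheres that respect the $P$-bundle and the $\delta$-pair structure, make $V$ connected with $\pi_1V=\pi_0P$. This changes $\widetilde V$ only by a spin bordism relative to the boundary.

Let $g'$ be the psc-metric on $\beta M'$ induced from $M'$; for $P=S^1$, take the one given by Lemma \ref{lem:normal}. Choose any psc-metric on $\beta M$. Theorem \ref{thm:absorb} gives a psc-metric on $V$ that restricts to $g'$. For $P=S^1$ we apply that theorem with $\pi$ trivial, ignoring the line bundle. Here $V$ is spin of dimension $n-1\ge6$, and any component of $\beta M$ can serve as $B_0$.

Lift this metric to $\widetilde V$. For $P=S^1$, use a connection that is a product near $\p V$, and orbits of small constant length. By \eqref{eq:scal} and Lemma \ref{lem:normal}, we obtain in both cases a psc-metric on $M'\cup-\widetilde V$ that is $P$-invariant on its boundary $\p M$. This manifold is spin bordant to $M$ relative to the boundary. Since $M$ is simply connected, Theorem \ref{thm:GL}(b) completes the proof.
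\end{proof}

\section{$\CP^r$-bundles}\label{sec:CP}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
(a) By the Riemann--Roch theorem, $h_r(t)$ is the Euler characteristic of $\cO(t-\frac{r+1}2)$ on $Y_r$. This is $1$ for the trivial bundle. It is $0$ for $\cO(-1),\dots,\cO(-r)$, which have no cohomology on the fibers.

By degree and parity, an element of $\Lambda^\delta$ is determined by its values at the points $\frac{r+1}2$ with $r\equiv\delta+1\pmod 2$ and $0\le r\le n/2$, together with its value at $0$ if $\delta=0$. The matrix of values of the $h_r$ at the points $\frac{r+1}{2}$ is triangular with diagonal entries $1$. This gives the bases.

(b) Let $\Gamma_n$ be the quotient of $\Omega_n^\delta$ by the classes of $\HP^2$-bundles. These bundles have $h=0$ and $\alpha=0$, since the scalar curvature of small fibers dominates the curvature of any fixed power of the line bundle. So $h$ and $\alpha$ are defined on $\Gamma_n$.

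After inverting $2$, the Atiyah--Hirzebruch spectral sequence shows that $\Omega^\delta_*$ is a free $\Omega_*^\spin$-module with one generator in each nonnegative even degree. By (S1), $\Gamma_n[\frac12]$ is zero for odd $n$, and is generated by $\lfloor n/4\rfloor+1$ elements for even $n$. This number is the rank of $\Lambda^\delta$. The image of $h$ has full rank by (a), the constants being supplied by powers of K3. So $h$ is injective on $\Gamma_n[\frac12]$, and its kernel on $\Gamma_n$ is $2$-power torsion.

At the prime $2$, (S2) identifies $\Gamma_n$ with $ko_n\oplus\widetilde{ko}_n(\CP^\infty)$ if $\delta=0$, and with $\widetilde{ko}_{n+2}(\CP^\infty)$ if $\delta=1$. There is a $2$-local additive splitting $\ko\wedge\Sigma^{-2}\CP^\infty\simeq\bigvee_{i\ge0}\Sigma^{4i}\mathsf{ku}$; see \cite[\S5]{BR}. So the only torsion is that of $ko_n$, and $\alpha$ detects it.

(c) If $\delta=0$, first subtract the underlying spin manifold with the trivial line bundle. This makes $h(0)$ and $\alpha$ vanish. Then use (a) to subtract copies of the $Y_r$ until $h=0$. The $Y_r$ with $r$ odd are psc, so $\alpha$ remains zero. Now apply (b).
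\end{proof}

\begin{proof}[Proof of Theorem C]
Write $L=H^d$ with $c_1(H)=x$, and let $\delta\equiv d\pmod2$. Then $(M,H)$ is a $\delta$-pair. Any connection on $L$ is induced by one on $H$. So gpsc for $L$ implies gpsc for $H^j$ whenever $|j|\le d$ and $j\equiv d\pmod2$. The Lichnerowicz formula then gives $h_M(j/2)=0$. Since gpsc implies psc, we also get $\alpha(M)=0$ for even $d$.

Conversely, assume the stated conditions. By Theorem \ref{thm:lattice} and (S1), $(M,H)$ is bordant to
\[
M'=\sum_{r\ge d+1}m_rY_r+E,
\]
with $E$ an $\HP^2$-bundle. The Fubini--Study metric on $\CP^r$ has $\scal=2|\Omega_{\cO(r+1)}|$, because the curvature of $\cO(r+1)$ is the Ricci form. Hence
\[
\scal-2|\Omega_{\cO(d)}|=\Bigl(1-\frac d{r+1}\Bigr)\scal>0\qquad\text{for }r\ge d+1 .
\]
These data are $\mathrm U(r+1)$-invariant. When the fibers of $Y_r$ are scaled by $\varepsilon$, this term grows like $\varepsilon^{-2}$, while all other terms are $O(\varepsilon^{-1})$. So $(Y_r,\cO(d))$ has gpsc. The same argument applies to $E$. Thus $M'$ has gpsc for the $d$-th power of its line bundle.

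Let $(W,H)$ be a bordism of $\delta$-pairs from $M'$ to $M$. By surgery, make $W$ simply connected and kill the kernel of $c_1(H)\colon\pi_2W\to\Z$. The spheres in this kernel have trivial normal bundle, and $H$ extends over the surgeries. Since $x$ is primitive, $\pi_2M\to\pi_2W$ is now onto. So $M$ is obtained from $M'$ by surgeries of codimension at least $3$, over whose traces the spin$^c$ structure with determinant $H^d$ extends. Such surgeries preserve gpsc by \cite[Theorem 4.2]{BR}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. \textbf{86} (1967), 271--298.
\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.
\bibitem{BB} L. B\'erard-Bergery, \emph{Scalar curvature and isometry group}, in: Spectra of Riemannian Manifolds, Kaigai, Tokyo, 1983, 9--28.
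\bibitem{Bo} B. Botvinnik, \emph{Manifolds with singularities accepting a metric of positive scalar curvature}, Geom. Topol. \textbf{5} (2001), 683--718.
\bibitem{BGS} B. Botvinnik, P. Gilkey and S. Stolz, \emph{The Gromov--Lawson--Rosenberg conjecture for groups with periodic cohomology}, J. Differential Geom. \textbf{46} (1997), 374--405.
\bibitem{BR} B. Botvinnik and J. Rosenberg, \emph{Positive scalar curvature on manifolds with fibered singularities}, J. reine angew. Math. \textbf{803} (2023), 103--136; corrected version, arXiv:1808.06007.
\bibitem{BR2} B. Botvinnik and J. Rosenberg, \emph{Positive scalar curvature on $\mathrm{Pin}^\pm$- and $\mathrm{Spin}^c$-manifolds and manifolds with singularities}, arXiv:2103.00617.
\bibitem{BR3} B. Botvinnik and J. Rosenberg, \emph{Generalized positive scalar curvature on spin$^c$ manifolds}, arXiv:2404.00703.
\bibitem{Do} H. Donnelly, \emph{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. \textbf{27} (1978), 889--918.
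\bibitem{EF} J. Ebert and G. Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. \textbf{27} (2021).
\bibitem{Fr} G. Frenck, \emph{The doubling conjecture for positive scalar curvature}, arXiv:2604.12901.
\bibitem{Ga} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987), 179--191.
\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.
\bibitem{KS} M. Kreck and S. Stolz, \emph{$\HP^2$-bundles and elliptic homology}, Acta Math. \textbf{171} (1993), 231--261.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton Univ. Press, 1989.
\bibitem{Ro} J. Rosenberg, \emph{Groupoid $C^*$-algebras and index theory on manifolds with singularities}, Geom. Dedicata \textbf{100} (2003), 65--84.
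\bibitem{RS} J. Rosenberg and S. Stolz, \emph{A ``stable'' version of the Gromov--Lawson conjecture}, Contemp. Math. \textbf{181} (1995), 405--418.
\bibitem{RW} J. Rosenberg and S. Weinberger, \emph{Positive scalar curvature on manifolds with boundary and their doubles}, arXiv:2201.01263.
\bibitem{St1} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{136} (1992), 511--540.
\bibitem{St2} S. Stolz, \emph{Splitting certain $M\mathrm{Spin}$-module spectra}, Topology \textbf{33} (1994), 159--180.
\bibitem{St3} S. Stolz, \emph{Concordance classes of positive scalar curvature metrics}, preprint.
\bibitem{Wi} M. Wiemeler, \emph{Moduli spaces of invariant metrics of positive scalar curvature on quasitoric manifolds}, arXiv:1610.09517.
\end{thebibliography}
\end{document}
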